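\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,hyperref}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{definition}[theo]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{question*}{Question}
\newtheorem*{remark}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of Local Correction with Constant Error Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To locally correct a Boolean function $f$ is to evaluate an unknown isomorphic copy of $f$
at a prescribed point, using few queries to a corrupted version of that copy.
Alon and Weinstein proved that almost every $k$-junta, and almost every function which is
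symmetric in all but $k$ of its variables, can be corrected from a noise rate of $0.001$
with $O(k\log^2 k)$ non-adaptive queries.

We give a short, self-contained proof of both theorems, which also reduces the number of
queries to $O(k\log k)$ and allows a noise rate of $0.01$. The algorithm replaces the
variables by random literals, queries at random, and answers according to the copy of $f$
that fits best. Neither influence nor symmetric influence is used.
\end{abstract}

\section{Introduction}

Suppose that a function $f:\ZZ_2^n\to\ZZ_2$ is known to us, but that its variables have been
permuted by an unknown permutation $\sigma$, giving the function
$f_\sigma(x)=f(x_{\sigma(1)},\ldots,x_{\sigma(n)})$. Suppose also that an adversary has
changed some of the values of $f_\sigma$. Local correction asks us to recover the original
value at a given point while reading only a few values of the corrupted function.

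\begin{question*}
For which functions $f$ can a constant fraction of errors be corrected with a number of
queries that is independent of $n$, and how many queries are needed?
\end{question*}

Alon and Weinstein~\cite{AW15} showed that typical juntas and typical partially symmetric
functions are of this kind. The purpose of this paper is to give a simpler proof of their
theorems.

\subsection{Preliminaries}

Two functions on $\ZZ_2^n$ are \emph{$\eps$-close} if they disagree on at most $\eps2^n$
points. The following notion is from~\cite{AW12}.

\begin{definition*}
A function $f$ is \emph{$q$-locally correctable from noise rate $\eps$} if some randomized
algorithm, which may depend on $f$, has the following guarantee. For every permutation
$\sigma$, every $g$ which is $\eps$-close to $f_\sigma$, and every input $x\in\ZZ_2^n$, it
makes at most $q$ queries to $g$ and outputs $f_\sigma(x)$ with probability at least $2/3$.
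\end{definition*}

A \emph{$k$-junta} is a function that depends on at most $k$ variables. A function is
\emph{$(n-k)$-symmetric} if it is determined by $k$ of its variables together with the
Hamming weight $|y|$ of its input $y$. In both cases we call these $k$ variables
\emph{special}. As in~\cite{AW15}, a random member of either family is chosen uniformly
among those whose special variables are the first $k$. We assume $1\le k\le n$, as no
queries are needed when $k=0$. For a tuple $\alpha=(\alpha_1,\ldots,\alpha_k)$ of indices
in $[n]=\{1,\ldots,n\}$, we write $y_\alpha=(y_{\alpha_1},\ldots,y_{\alpha_k})$.

We use the bounded differences inequality~\cite{McD}. If $D$ is a function of independent
random variables, and changing the $v$th of them changes $D$ by at most $c_v$, then for
every $\delta>0$,
\begin{equation}\label{eq:bd}
\Pr\big[D\le \mathbf{E}[D]-\delta\big]\le\exp\Big(-2\delta^2\Big/\sum_v c_v^2\Big).
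\end{equation}
For an average of $q$ independent indicators this is Hoeffding's bound $\exp(-2\delta^2q)$.

\subsection{Our results}

We prove the following two theorems.

\begin{theo}\label{thm:juntas}
Almost every $k$-junta is locally correctable from noise rate $0.01$ with
$\lceil 200k\ln(10k)\rceil$ non-adaptive queries. The fraction of exceptions is
$2^{-\Omega(2^k)}$ as $k\to\infty$, uniformly in $n$.
\end{theo}

\begin{theo}\label{thm:psfs}
Almost every $(n-k)$-symmetric function is locally correctable from noise rate $0.01$ with
$\lceil 200k\ln(10k)\rceil$ non-adaptive queries. The fraction of exceptions is
$2^{-\Omega(\sqrt n)}$ as $n\to\infty$, uniformly in $k$.
\end{theo}

These contain Theorems~1.1 and~1.2 of~\cite{AW15}, where the noise rate is $0.001$ and the
number of queries is $O(k\log^2k)$. For juntas, $O(k\log k)$ queries were shown
in~\cite{AW12} to suffice when the noise rate is below $2^{-k-3}$. As observed
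in~\cite{AW15}, neither theorem extends to all functions in its family.

The proofs in~\cite{AW15} partition the variables at random and then work in two stages.
The first stage finds the parts containing special variables by estimating influences, or
symmetric influences. The second finds the order of these parts, using the samplers
of~\cite{CGM} and~\cite{BWY}. Each stage needs its own property of random functions. Our
observation is that the first stage is unnecessary. There are only $k^{O(k)}$ ways to place
the special variables in $O(k^2)$ parts, so choosing among all placements is no more
expensive than choosing among the $k!$ orders. A single lemma shows that a random function
keeps all placements far apart. Our queries are exactly uniform, so the analysis of the
samplers is not needed either.

The ingredients have been used before. Random partitions into polynomially many parts come
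from junta testing~\cite{FKRSS}, and queries that are constant on the parts appear
in~\cite{CGM}. Partitioning the zeros and the ones of $x$ separately is taken
from~\cite{AW15}, as is the use of concentration to separate the copies of a random function.
Identifying variables with random signs, and then decoding by exhaustive search on the
resulting subcube, is the method of Amireddy, Behera, Paraashar, Srinivasan and
Sudan~\cite{ABPSS} for low degree polynomials; see also~\cite{BSS}. Reserving a
\emph{workspace} of variables to control the Hamming weight is due to Blais, Weinstein and
Yoshida~\cite{BWY}. The union bound over hypotheses is the usual Occam's razor
argument~\cite{BEHW}. No result of these papers is used in our proofs.

Theorem~\ref{thm:juntas} is proved in Section~\ref{sec:juntas}. Section~\ref{sec:psfs} adds a
workspace to the same argument and obtains Theorem~\ref{thm:psfs}.
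Section~\ref{sec:conclusions} contains an open problem.

\section{Correcting juntas}\label{sec:juntas}

Write the junta as $f(y)=F(y_1,\ldots,y_k)$, where $F:\ZZ_2^k\to\ZZ_2$ is its \emph{core}.
We replace each of the $n$ variables by a random literal in $O(k^2)$ new variables, in such
a way that the literal replacing the $i$th variable reveals $x_i$. It then suffices to find
out which literals replaced the special variables. Section~\ref{sec:juntas-prop} shows that
for a typical core, different possibilities give very different functions.
Section~\ref{sec:juntas-alg} tells them apart by sampling.

\subsection{Properties of juntas}\label{sec:juntas-prop}

The following lemma is our only tool for handling random functions.

\begin{lemma}\label{lem:separate}
Let $A$ and $B$ be jointly distributed random elements of a finite set $U$. Suppose that
$\Pr[A\ne B]\ge1/2$, and that each of $A$ and $B$ takes any given value with probability at
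most $\rho$. Then all but an $\exp(-1/(800\rho))$ fraction of the functions $F:U\to\ZZ_2$
satisfy $\Pr[F(A)\ne F(B)]\ge1/5$.
\end{lemma}

\begin{proof}
Choose $F$ uniformly, and view $D=\Pr_{A,B}[F(A)\ne F(B)]$ as a function of the independent
bits $F(v)$, $v\in U$. Its expectation is $\frac12\Pr[A\ne B]\ge1/4$. Changing $F(v)$ changes
$D$ by at most $c_v=\Pr[A=v]+\Pr[B=v]$. Since $c_v\le2\rho$ and $\sum_vc_v=2$, we have
$\sum_vc_v^2\le4\rho$. Now apply~\eqref{eq:bd} with $\delta=1/20$.
\end{proof}

Put $s=25k^2$ and let $z=(z_1,\ldots,z_{2s})$ be new Boolean variables. A \emph{literal} is
one of the $4s$ functions $z_j$ and $1-z_j$. Let $L_0$ be the set of literals with $j\le s$,
and let $L_1$ be the set of those with $j>s$.

\begin{definition}
A \emph{pattern} is a $k$-tuple $p$ of literals of $k$ distinct variables. Its value at
$z\in\ZZ_2^{2s}$ is denoted by $p(z)\in\ZZ_2^k$.
\end{definition}

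There are at most $(4s)^k=(10k)^{2k}$ patterns. If $z$ is uniform, then two distinct literals
disagree with probability $1/2$ or $1$. Hence, for any two distinct patterns $p$ and $p'$,
\begin{equation}\label{eq:patterns}
p(z)\text{ and }p'(z)\text{ are each uniform in }\ZZ_2^k,
\quad\text{and}\quad \Pr_z[p(z)\ne p'(z)]\ge1/2 .
\end{equation}

\begin{prop}\label{prop:juntas}
For all but a $2^{-\Omega(2^k)}$ fraction of the cores $F$, every two distinct patterns
$p,p'$ satisfy $\Pr_z[F(p(z))\ne F(p'(z))]\ge1/5$.
\end{prop}

\begin{proof}
By~\eqref{eq:patterns}, Lemma~\ref{lem:separate} applies to $A=p(z)$ and $B=p'(z)$ with
$\rho=2^{-k}$. Summing over all pairs of patterns, the fraction of exceptions is at most
$(10k)^{4k}\exp(-2^k/800)$.
\end{proof}

\subsection{The algorithm}\label{sec:juntas-alg}

Given literals $\ell_1,\ldots,\ell_n$, call a tuple $\alpha\in[n]^k$ \emph{admissible} if
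$\ell_\alpha=(\ell_{\alpha_1},\ldots,\ell_{\alpha_k})$ is a pattern. Put
$q=\lceil200k\ln(10k)\rceil$. Both of our algorithms break ties arbitrarily, and return $0$
if no tuple is admissible.

\begin{algorithm}[ht]
\caption{\textsc{Best-Fit-Junta}$(F,g,x)$}\label{alg:juntas}
\begin{algorithmic}[1]
\STATE For each $i\in[n]$ independently, choose a uniform literal $\ell_i\in L_{x_i}$.
\STATE For each $t\in[q]$ independently, choose a uniform $z^t\in\ZZ_2^{2s}$ and query $g$
at $y^t=(\ell_1(z^t),\ldots,\ell_n(z^t))$.
\STATE Find an admissible $\alpha$ with the fewest \emph{mistakes}, that is, indices $t$ with
$F(y^t_\alpha)\ne g(y^t)$.
\STATE Return $F(x_\alpha)$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:juntas}]
Algorithm~\ref{alg:juntas} makes $q$ non-adaptive queries. Let $F$ be as in
Proposition~\ref{prop:juntas}, fix $\sigma$, $x$ and a function $g$ which is $0.01$-close to
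$f_\sigma$, and put $\beta=(\sigma(1),\ldots,\sigma(k))$. Thus $f_\sigma(y)=F(y_\beta)$ for
all $y$. We bound the probabilities of three bad events.

\begin{enumerate}
\item[(a)] \emph{The tuple $\beta$ is not admissible.}
Two given indices receive literals of the same variable with probability at most $1/s$. So
this event has probability at most $\binom k2/s<0.02$.

\item[(b)] \emph{We have $g(y^t)\ne f_\sigma(y^t)$ for at least $q/20$ indices $t$.}
For every value of $z^t$, exactly half of the literals in $L_0$ and half of those in $L_1$
are true. As the $\ell_i$ are independent, $y^t$ is uniform in $\ZZ_2^n$. The expected number
of such indices is therefore at most $0.01q$, and by Markov's inequality this event has
probability at most $0.2$.

\item[(c)] \emph{The tuple $\beta$ is admissible, and some admissible $\alpha$ with
$\ell_\alpha\ne\ell_\beta$ satisfies $F(y^t_\alpha)\ne f_\sigma(y^t)$ for at most $q/10$
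indices $t$.}
Condition on the literals, and suppose that $\beta$ is admissible. For a fixed $\alpha$, the
$q$ events $F(y^t_\alpha)\ne F(y^t_\beta)$ are independent. Since
$y^t_\alpha=\ell_\alpha(z^t)$ and $y^t_\beta=\ell_\beta(z^t)$, each has probability at least
$1/5$ by Proposition~\ref{prop:juntas}. By Hoeffding's bound, the probability that at most
$q/10$ of them occur is at most $e^{-q/50}\le(10k)^{-4k}$. These events depend on $\alpha$
only through its pattern, so a union bound over the patterns shows that (c) has probability
at most $(10k)^{-2k}\le0.01$.
\end{enumerate}

With probability at least $0.77$ none of these events occurs. In that case $\beta$ is
admissible and makes fewer than $q/20$ mistakes, while every admissible tuple with a different
pattern makes more than $q/10-q/20=q/20$ mistakes. The chosen tuple $\alpha$ therefore has
$\ell_\alpha=\ell_\beta$. Since $\ell_i\in L_{x_i}$ and $L_0\cap L_1=\emptyset$, it follows
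that $x_\alpha=x_\beta$, and the output is $F(x_\beta)=f_\sigma(x)$.
\end{proof}

\section{Correcting partially symmetric functions}\label{sec:psfs}

We now write $f(y)=F(y_1,\ldots,y_k,|y|)$, where the \emph{core} $F$ is a Boolean function on
\[
U=\big\{(a,w)\in\ZZ_2^k\times\ZZ \;:\; 0\le w-|a|\le n-k\big\}.
\]
This is a bijection between the cores and the functions symmetric in the last $n-k$
variables, so a random $f$ has a uniformly random core.

The algorithm knows the weight of each of its queries, so the extra argument of $F$ causes it
no trouble. The only new issue is that the fraction of exceptions must tend to zero even when
$k$ is fixed. For this we need the weight of a query to be spread over many values. We
achieve it by leaving a small set of variables, the workspace, completely random.

\subsection{Properties of partially symmetric functions}

We keep $s$, $q$, the literals and the patterns of Section~\ref{sec:juntas}, and put
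$m=\lfloor n/(25k)\rfloor$, which may be zero.

\begin{definition}
A \emph{substitution} $S$ consists of a set $W\subseteq[n]$ of size $m$ and a literal
$\ell_i$ for each $i\notin W$. To sample $y\sim\calD_S$, choose a uniform $z\in\ZZ_2^{2s}$,
set $y_i=\ell_i(z)$ for $i\notin W$, and fill the coordinates in $W$ with fresh uniform bits.
A tuple $\alpha$ is \emph{admissible} if it avoids $W$ and $\ell_\alpha$ is a pattern.
\end{definition}

\begin{prop}\label{prop:psfs}
For all but a $2^{-\Omega(\sqrt n)}$ fraction of the cores $F$, the following holds. For
every substitution $S$ and all admissible $\alpha,\beta$ with $\ell_\alpha\ne\ell_\beta$,
\[
\Pr_{y\sim\calD_S}\big[F(y_\alpha,|y|)\ne F(y_\beta,|y|)\big]\ge1/5 .
\]
\end{prop}

\begin{proof}
Fix $S,\alpha,\beta$, and put $A=(y_\alpha,|y|)$ and $B=(y_\beta,|y|)$. For a literal
$\lambda$, let $n_\lambda$ be the number of indices $i\notin W$ with $\ell_i=\lambda$. Then
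\begin{equation}\label{eq:law}
y_\alpha=\ell_\alpha(z),\qquad y_\beta=\ell_\beta(z),\qquad
|y|=\sum_\lambda n_\lambda\lambda(z)+X,
\end{equation}
where $X$ is binomial with parameters $m$ and $1/2$ and is independent of $z$. Given $z$, the
weight $|y|$ takes any one value with probability at most
$\binom m{\lfloor m/2\rfloor}2^{-m}\le(m+1)^{-1/2}\le5\sqrt{k/n}$. Together
with~\eqref{eq:patterns}, this shows that Lemma~\ref{lem:separate} applies to $A$ and $B$ with
$\rho=2^{-k}\cdot5\sqrt{k/n}$.

Whether $F$ satisfies the required inequality depends only on the joint distribution of $A$
and $B$. By~\eqref{eq:law}, this distribution is determined by the two patterns and the $4s$
numbers $n_\lambda\in\{0,\ldots,n\}$. Thus at most $(10k)^{4k}(n+1)^{4s}$ distributions arise
as $S,\alpha,\beta$ vary, and the fraction of exceptions is at most
\begin{equation}\label{eq:exceptions}
\exp\Big(O\big(k^2\log(n+1)\big)-\frac{2^k\sqrt{n/k}}{4000}\Big).
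\end{equation}
Since $k^{5/2}=O(2^k)$, the first term in the exponent is at most half of the second once $n$
exceeds an absolute constant. As $2^k/\sqrt k\ge2$, the bound is then at most
$\exp(-\sqrt n/4000)$.
\end{proof}

\subsection{The algorithm}

Algorithm~\ref{alg:psfs} is Algorithm~\ref{alg:juntas} with the workspace added.

\begin{algorithm}[ht]
\caption{\textsc{Best-Fit-Partially-Symmetric}$(F,g,x)$}\label{alg:psfs}
\begin{algorithmic}[1]
\STATE Form a substitution $S$ by choosing a uniform set $W\subseteq[n]$ of size $m$, and
then a uniform literal $\ell_i\in L_{x_i}$ for each $i\notin W$ independently.
\STATE For each $t\in[q]$ independently, sample $y^t\sim\calD_S$ and query $g(y^t)$.
\STATE Find an admissible $\alpha$ with the fewest \emph{mistakes}, that is, indices $t$ with
$F(y^t_\alpha,|y^t|)\ne g(y^t)$.
\STATE Return $F(x_\alpha,|x|)$.
\end{algorithmic}
\end{algorithm}

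\begin{proof}[Proof of Theorem~\ref{thm:psfs}]
There are again $q$ non-adaptive queries. Let $F$ be as in Proposition~\ref{prop:psfs} and
take $\sigma,x,g,\beta$ as before, so that $f_\sigma(y)=F(y_\beta,|y|)$. Consider the events
(a), (b) and (c) of Section~\ref{sec:juntas-alg}, with $F(y^t_\alpha,|y^t|)$ in place of
$F(y^t_\alpha)$.

The tuple $\beta$ meets $W$ with probability at most $km/n\le0.04$, so (a) has probability at
most $0.04+0.02$. Given $W$ and the vector $z$ used to sample $y^t$, the coordinates of $y^t$
are independent uniform bits, so (b) still has probability at most $0.2$. For (c), condition
on a substitution $S$ for which $\beta$ is admissible. For each admissible $\alpha$ with
$\ell_\alpha\ne\ell_\beta$, the $q$ events $F(y^t_\alpha,|y^t|)\ne F(y^t_\beta,|y^t|)$ are
independent, have probability at least $1/5$ by Proposition~\ref{prop:psfs}, and depend on
$\alpha$ only through its pattern. Hence (c) has probability at most
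$(10k)^{2k}e^{-q/50}\le0.01$.

With probability at least $0.73$ none of the three events occurs. The same count of mistakes
then gives $\ell_\alpha=\ell_\beta$ for the chosen $\alpha$. Therefore $x_\alpha=x_\beta$, and
the output is $F(x_\beta,|x|)=f_\sigma(x)$.
\end{proof}

\begin{remark}
Both theorems remain true if one counts all functions in the family, wherever their special
variables lie. For partially symmetric functions this multiplies the bound on the fraction of
exceptions by at most $\binom nk\le n^k$, which is absorbed in~\eqref{eq:exceptions}. For
juntas the bound is unchanged. Indeed, there are at most $\binom nk2^{2^k}$ juntas in all. A
core as in Proposition~\ref{prop:juntas} depends on all its $k$ inputs (negate one literal of
a pattern), so distinct choices of a $k$-set and such a core give distinct juntas.
\end{remark}

\section{Conclusions and open problems}\label{sec:conclusions}

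Both theorems follow from a single property of a typical core: after the substitution, any
two different placements of the special variables give functions that are far apart. Since
there are only $k^{O(k)}$ placements, $O(k\log k)$ samples suffice to identify the correct one.
We have not tried to optimize the constants.

Our algorithms learn more than they need. They recover the whole pattern $\ell_\beta$, which
carries $\Theta(k\log k)$ bits of information, although the answer depends only on the $k$
bits $x_\beta$. We do not know whether this can be avoided.

\begin{question*}
Can almost every $k$-junta be locally corrected from a constant noise rate with $O(k)$
queries?
\end{question*}

\end{document}
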